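\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{assum}[theo]{Assumption}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Optimal waiting times in parallel queues with synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a large network of parallel servers in which a job has up to $k$ pieces that must begin their service at the same time and cannot be interrupted. Each piece may use any of $d$ servers listed by the job. We show that the smallest mean waiting time that a scheduling policy can achieve at load $\rho$ close to one is of order $d^{-k}(1-\rho)^{-(k-1)}$, for $1\le d\le(1-\rho)^{-(k-2)/(k-1)}$. The result holds for general service times, which may be dependent within a job, and for every topology in which no two servers are listed together too often. Thus blind routing is compatible with stability at loads close to one, but for $k\ge3$ no policy then attains the classical heavy traffic order $(1-\rho)^{-1}$. For jobs with $k$ independent pieces, knowing all arrivals and service times in advance gains only a constant factor, and no first-come-first-served rule that inspects a bounded number of servers is stable at all loads below one.

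\vspace{5mm}
\noindent{\em Keywords:} Queueing networks with synchronization, gang scheduling, many servers queue, heavy traffic, power of $d$ choices, nonpreemptive scheduling, hypergraph matching.
\end{abstract}

\section{Introduction}

A job that runs on several servers often cannot begin until all of them are free. This is the case for distributed computations whose tasks exchange data as they run, and for calls that need every link of a route. A server that finishes early must then either stay idle until its partners are ready, or take other work and make them wait. A heavily loaded system can afford very little idleness, and we ask how long its jobs must wait as a consequence.

Olvera-Cravioto and Ruiz-Lacedelli \cite{OR} analyzed such a system under the simplest rule: the pieces of a job go to randomly chosen servers, and each server works first-come-first-served (FCFS). They identified the many servers limit of the waiting time under a stability condition much more restrictive than the load condition $\rho<1$. Their paper closes with two questions. Is there a simple rule that recovers the load condition? And what is information about the servers worth, for instance when a job inspects more servers than it needs?

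We answer these questions, and determine up to constant factors the smallest mean waiting time $W^*$ that any rule can achieve. Suppose that jobs have at most $k\ge2$ pieces, that a positive fraction have exactly $k$, and that each piece may be served by any one of $d$ listed servers. The blind routing of \cite{OR} is the case $d=1$. Writing $\eps=1-\rho$, we prove that in large networks
\begin{equation}\label{eq:law}
W^*\asymp\frac{1}{d^{k}\,\eps^{k-1}},\qquad 1\le d\le\eps^{-(k-2)/(k-1)}.
\end{equation}
The constants depend neither on the number of servers nor on the topology. Under uniform routing, ``large'' means that the number of servers exceeds a fixed power of $1/\eps$.

Synchronization therefore changes the heavy traffic exponent, from the usual $1$ to $k-1$. Formula \eqref{eq:law} also puts a price on server information. Doubling $d$ reduces the optimal wait by a factor of order $2^k$, and the classical order $1/\eps$ is reached when $d$ is of order $\eps^{-(k-2)/k}$, and not before. Information about service times is worth much less. When all jobs have $k$ independent pieces, \eqref{eq:law} remains valid for a scheduler that knows the entire future, although it is attained by one that sees only past arrivals and completions. Finally, we show that the load condition is recovered by a rule in which each job consults only its own servers, and that it cannot be recovered by any FCFS rule with a bounded number of choices.

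The form of \eqref{eq:law} is easy to explain. On average a server can stay idle only for a time $\eps$ between two pieces. A job must therefore wait until $k$ of its servers become free within a time of order $\eps$ of each other, and such coincidences occur at a rate of order $d^k\eps^{k-1}$. For the lower bound one must show that no amount of planning makes them more frequent. The upper bound is harder. A job can let only a bounded number of its coincidences pass, yet every server must be kept busy a fraction $1-\eps$ of the time, while the waiting jobs are biased by all earlier decisions. We handle this by constructing a schedule in which each server, viewed alone, is exactly a renewal process.

\subsection{Related literature}

\begin{enumerate}
\item {\bf Queues with synchronized service.} The closest work is \cite{OR}, which extends \cite{KKS}. These papers and \cite{BF} concern the FCFS discipline. When a job may use any servers at all, the model goes back to Green \cite{Green}; see \cite{WF} for stability with start barriers and \cite{HW} for sharp waiting time bounds. In that setting a job does not wait for particular servers, so the coincidences behind \eqref{eq:law} play no role. Gurvich and Van Mieghem \cite{GVM} study the capacity lost to priorities in fixed networks with simultaneous use of resources. Our condition on pairs of servers is the diverse routing regime of loss networks \cite{Whitt}.

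\item {\bf Scheduling in switched networks.} Randomized nonpreemptive rules that achieve the full stability region are known in related models \cite{BoF,PG,CGB}, and our Proposition~\ref{P.Simple} is in their spirit. For a fixed network with preemption or unit jobs, the optimal delay in heavy traffic is of order $1/\eps$ \cite{SWZ,MS,XSRG}. Whether this order persists as the network grows has been studied mostly for input-queued switches \cite{STZ}, where Ameen and Wang \cite{AW} come within an arbitrarily small power of it, up to a logarithm, for uniform traffic. The case $k=2$ of our theorem gives the order $1/\eps$ for large switches with continuously distributed packet lengths; it does not cover unit packets. The lower bounds of \cite{STT} concern worst-case networks, whereas ours hold in every network of the class considered and for unlimited computing power. We are not aware of an earlier result that identifies a larger heavy traffic exponent for synchronized service.

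\item {\bf Hypergraph matchings.} Our upper bound is a quantitative queueing counterpart of the theorem of Pippenger and Spencer \cite{PS}, which says that a regular hypergraph with small codegrees splits into almost perfect matchings. The exponent $k-1$ also appears in random greedy matching \cite{BB,Kee}. We borrow three ideas. Topping up the rate at which a server is taken is the equalizing coin flip of the nibble method \cite{MR}. Letting real jobs follow an auxiliary system is used in \cite{SWZ,CGB}. The correction term in \eqref{eq:account} is a multiplicative form of the H\'ajek projection.
\end{enumerate}

Section~\ref{S.Model} describes the model. Section~\ref{S.Analysis} derives a Lindley formula for a class of policies, states the main results and defines the optimal policy. Section~\ref{S.Conclusions} contains concluding remarks, and the proofs are in Section~\ref{S.Proofs}.

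\section{Model description}\label{S.Model}

There are $n$ servers and finitely many job types. Jobs of type $e$ arrive according to a Poisson process of rate $\lambda_e$, independently for different types, and $\Lambda=\sum_e\lambda_e$. A job of type $e$ has $N_e\in\{1,\dots,k\}$ pieces and $N_e$ disjoint lists of $d$ servers. We write $v\in e$ if server $v$ belongs to one of these lists. A {\em placement} is a choice of one server from each list.

A job can start on a placement only when all of its servers are idle. All pieces then start together, and each occupies its server without interruption for its own service time. Given the types, the service times of different jobs are independent, and those of one job have a joint law that depends only on its type. They may be arbitrarily dependent; in particular, they may all be equal. The system starts empty.

A policy decides when and where each job starts, and it may randomize. We distinguish three levels of information.
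\begin{itemize}\itemsep0pt
\item A {\em causal} policy observes only past arrivals and completions.
\item A {\em semi-clairvoyant} policy knows all arrival times and types in advance, and learns the service times of a job at the moment when the job starts.
\item A {\em clairvoyant} policy knows all arrival times, types and service times in advance.
\end{itemize}
A policy is FCFS if each server starts the pieces assigned to it in the order in which their jobs arrived.

Let $Q_e(t)$ be the number of jobs of type $e$ that have arrived but not started by time $t$, and let $Q=\sum_eQ_e$. In accordance with Little's law, we define the mean waiting time by
\[
\Wb=\limsup_{t\to\infty}\frac1{\Lambda t}\int_0^tE[Q(s)]\,ds .
\]
The load of server $v$ and the rate of a pair $u\ne v$ are
\[
\rho_v=\frac1d\sum_{e\ni v}\lambda_e,\qquad\lambda_{uv}=\sum_{e\ni u,v}\lambda_e,
\]
where the unit of time is the mean service time of a piece.

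In the {\em uniform model}, jobs arrive at rate $\lambda n$, have a random number $N\le k$ of pieces, and choose their lists uniformly at random. Then $\rho_v=\lambda E[N]$ and $\lambda_{uv}\le\lambda k^2d^2/(n-1)$. For $d=1$ this is the network of \cite{OR} with bounded job sizes, without the FCFS requirement.

\section{Analysis of the waiting time}\label{S.Analysis}

Our policies are built from {\em virtual schedules}, which run without reference to the real queues. In a virtual schedule, jobs of type $e$ are launched on placement $p$ with intensity $\lambda_eu_{e,p}(t)$, and receive fresh service times with the law of their type. The {\em speeds} $u_{e,p}(t)\ge0$ are bounded, piecewise constant functions of the past launches and completions and of auxiliary randomness. Put $u_e=\sum_pu_{e,p}$. Let $\hat u_e\le u_e$ be another nonnegative function of this kind, such that whenever $\hat u_e(t)>0$ and $u_{e,p}(t)>0$, no server of $p$ holds a piece of an earlier virtual job.

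To serve real jobs, keep for each type a pointer $\pi_e(t)\le t$, with $\pi_e(0)=0$. It moves at speed $\hat u_e(t)$ when $\pi_e(t)<t$, and at speed $\min\{\hat u_e(t),1\}$ when $\pi_e(t)=t$. When the pointer passes the arrival time of a job of type $e$, that job starts, on placement $p$ with probability $u_{e,p}/u_e$. In addition, the scheduler launches simulated jobs of type $e$ with intensity $\lambda_e(u_e-\pi_e')$, placed in the same way.

The speeds depend only on the portions of the arrival processes that the pointers have already passed. By lack of memory, the remaining portions are still independent Poisson processes, so real jobs of type $e$ start with intensity $\lambda_e\pi_e'(t)$. This has two consequences. First, the real and simulated jobs together have the law of the virtual schedule, and the real ones form a feasible causal schedule. Second, the expected number of jobs of type $e$ started by time $t$ is $\lambda_eE[\pi_e(t)]$. Since $t-\pi_e(t)$ is the reflection at zero of $\int_0^t(1-\hat u_e)$, we obtain the Lindley formula
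\begin{equation}\label{eq:Lindley}
E[Q_e(t)]=\lambda_eE[b_e(t)],\qquad b_e(t)=\sup_{0\le s\le t}\int_s^t\bigl(1-\hat u_e(y)\bigr)\,dy .
\end{equation}
It remains to design a virtual schedule whose speeds have mean larger than one and fluctuate as little as possible.

\subsection{Main results}

\begin{assum}\label{A.Main}
The following hold for some $\eps,\alpha,\eta>0$.
\begin{enumerate}\itemsep0pt
\item[(i)] The service time of every piece has density $f$, with mean one and $f(y)\le C_0e^{-c_0y}$ for some $C_0,c_0>0$.
\item[(ii)] $\rho_v=1-\eps$ for all $v$, and jobs with $k$ pieces arrive at total rate at least $\alpha n$.
\item[(iii)] $\lambda_{uv}\le\eta$ for all $u\ne v$.
\end{enumerate}
\end{assum}

Condition (i) covers exponential service times and all bounded densities with bounded support. In the uniform model with $\eps\le1/2$ one can take $\alpha=P(N=k)/(2k)$ and $\eta=k^2d^2/(n-1)$.

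\begin{theo}\label{T.Main}
Let $k\ge2$. There are a constant $A$, depending only on $k$, and constants $\eps_0,c,C>0$, depending only on $k,f,\alpha$, with the following property. Suppose that Assumption~\ref{A.Main} holds with $\eps\le\eps_0$ and $\eta=\eps^A$, and that $1\le d\le\eps^{-(k-2)/(k-1)}$. Then every semi-clairvoyant policy satisfies
\[
\Wb\ge\frac{c}{d^k\eps^{k-1}} .
\]
Moreover, there is a causal policy under which
\[
E[Q_e(t)]\le\frac{C\lambda_e}{d^k\eps^{k-1}}\quad\text{for all $e$ and $t$},\qquad\text{and hence}\qquad\Wb\le\frac{C}{d^k\eps^{k-1}} .
\]
\end{theo}

For the upper bound, condition (ii) can be replaced by $\rho_v\le1-\eps$ for all $v$.

The next result applies to every network, of any size. Here the lists may be replaced by an arbitrary set of admissible placements for each type.

\begin{theo}\label{T.Offline}
Suppose that Assumption~\ref{A.Main}(i) holds, and that the service times of each job have a joint density bounded by $F$. Suppose that each type has at most $D$ admissible placements, and that $\sum_e\lambda_eN_e=(1-\eps)n$ with $0<\eps\le1/3$. Let $\nu=\sum_e\lambda_eN_e/\Lambda$ be the mean number of pieces. There is $c>0$, depending only on $k$ and $F$, such that:
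\begin{enumerate}\itemsep0pt
\item[(a)] every clairvoyant policy satisfies $\Wb+\eps\ge c\,D^{-1}\eps^{-(\nu-1)}$;
\item[(b)] if $D\eps^{\nu-1}<c$, then every clairvoyant FCFS policy has $\Wb=\infty$.
\end{enumerate}
\end{theo}

If all jobs have $k$ independent pieces, then (a) with $D=d^k$ and $\nu=k$ matches the upper bound of Theorem~\ref{T.Main}. One of the rules suggested in \cite{OR} is to sample twice as many servers as needed and join the least loaded ones. For this rule $D\le(2k)^k$. By (b), when $\nu>1$ it is unstable in an interval of loads below one that does not shrink as $n$ grows, and so is every other FCFS way of using the sampled servers.

Once FCFS is dropped, a simple rule recovers the load condition as $n\to\infty$. In the uniform model with $d=1$, pad each job with pieces of length zero on further random servers, so that its type $e$ is a uniformly distributed set of $k$ servers. Let
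\begin{equation}\label{eq:simple}
\hat u_e(t)=u_e(t)=\beta\,1(\text{all servers of $e$ are idle in the virtual schedule}).
\end{equation}
The starting time of a job is then determined by the busy and idle periods of its own $k$ servers, together with the arrival times of jobs of the same type.

\begin{prop}\label{P.Simple}
Consider the uniform model with $d=1$, under Assumption~\ref{A.Main}(i). If $\lambda E[N]<1-(k-1)/n$ and $\beta$ is large enough, then the rule \eqref{eq:simple} has $\Wb<\infty$.
\end{prop}

\subsection{An optimal policy}\label{SS.Policy}

Under \eqref{eq:simple} a pointer advances in rare large steps, at an average speed barely above one, so it can fall many steps behind. To keep it within a few steps we let it move faster after a long pause. The difficulty is to do this without disturbing the rate at which each server receives work.

Set
\[
\delta=\eps/4,\qquad L=\log^2(1/\delta),\qquad M=\lceil\delta^{-k-1}\rceil,\qquad T=ML,\qquad Z=Kd^{-k}\delta^{-(k-1)},
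\]
where the constant $K\ge1$ is chosen in Lemma~\ref{L.Overflow}. Time is divided into {\em epochs} of length $T$, and each epoch into {\em blocks} of length $L$, numbered $0,\dots,M-1$. The virtual schedules of different epochs are independent and identically distributed. We describe one of them, with time running in $[0,T]$.

The {\em reference process} is the stationary alternating renewal process whose idle periods are exponential with mean $\delta$ and whose busy periods have density $f$. It is idle with probability $q=\delta/(1+\delta)$. At the start of the epoch, the servers receive independent virtual states with the stationary law of this process. From now on, idle and busy refer to these virtual states. We put
\[
\xi_v(t)=q^{-1}1(v\text{ is idle at time }t).
\]
An idle server is {\em fresh} if it has been idle for at most $\delta\log(k/(k-1))$. In the reference process, an idle server is fresh with probability $1/k$.

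By splitting types at random, we may assume that $\lambda_e\le\eta$ for all $e$. A type with $N_e<k$ is given $k-N_e$ additional lists of $d$ {\em fictitious} servers. These belong to that type alone, follow independent copies of the reference process, and are not affected by launches. Every type now has $d^k$ placements, each with $k$ servers. For a placement $p$ let
\[
\phi_p(t)=\frac{1(\text{all servers of $p$ are idle and exactly one is fresh})}{q^k(1-1/k)^{k-1}} .
\]
For a type $e$ and a block $m$ let
\[
O_e(m)=d^{-k}\sum_p\int_{\text{block }m}\phi_p(t)\,dt,\qquad
a_e(m)=L\prod_{i=1}^k\Bigl(\frac1{dL}\sum_{v\in\text{list }i}\ \int_{\text{block }m}\xi_v(t)\,dt\Bigr).
\]
Define weights by $z_e(0)=z_e(1)=1$ and
\begin{equation}\label{eq:account}
z_e(m+2)=z_e(m)\Bigl(1-\frac{O_e(m)}Z\Bigr)^++\frac{a_e(m)}Z .
\end{equation}
One may think of $Zz_e$ as a budget, which is spent at coincidences and refilled by $a_e$. Even and odd blocks have separate budgets, so that the weight used in a block is almost independent of what happens in it. The refill is chosen so that the history of any single server says almost nothing about the mean of $z_e$.

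For $t$ in block $m$, define the nominal speeds and the nominal demand on a real server $v$ by
\[
\tilde u_{e,p}(t)=(1+\delta)\,d^{-k}z_e(m)\phi_p(t),\qquad H_v(t)=\sum_{e\ni v}\lambda_e\sum_{p\ni v}\tilde u_{e,p}(t).
\]
Let $u_{e,p}=\tilde u_{e,p}$ if $H_v\le1/\delta$ for every real server $v$ of $p$, and $u_{e,p}=0$ otherwise. Launches then take each real server at a rate of at most $1/\delta$. While the server is idle, the scheduler also starts simulated single pieces on it, with density $f$, at the rate that brings the total to exactly $1/\delta$.

Finally, type $e$ is {\em frozen} while one of its real servers still holds a virtual piece from an earlier epoch. We set $\hat u_e=0$ when $e$ is frozen and $\hat u_e=u_e$ otherwise. The pointer construction turns this into a causal policy.

\section{Concluding remarks}\label{S.Conclusions}

In a large network, the heavy traffic exponent of synchronized service is set by the number of pieces in the largest jobs. Better scheduling removes the loss of capacity caused by FCFS, but it cannot change that exponent. Giving the pieces a choice of servers does reduce the wait, by the factor $d^k$.

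The policy of Section~\ref{SS.Policy} establishes what is achievable and is not meant for practical use, since each server must add up the weights of all the types that list it. We do not know whether a greedy backfilling rule has the same order of delay. We have not optimized the exponent $A$, and the upper bound does not cover unbounded job sizes or $d>\eps^{-(k-2)/(k-1)}$. The lower bounds rely on the service times having a density, and say nothing about lattice service times.

\section{Proofs}\label{S.Proofs}

We prove Proposition~\ref{P.Simple}, then the lower bounds, and then the upper bound. Throughout, $c$ and $C$ are positive constants that may change from line to line and depend only on the parameters allowed in the theorem being proved. We write $\chi$ for a random variable with density $f$. We use Kingman's inequality \cite{Asm}: for i.i.d.\ variables $X_i$ with negative mean,
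\begin{equation}\label{eq:Kingman}
E\Bigl[\sup_{j\ge0}\sum_{i=1}^jX_i\Bigr]\le\frac{\Var(X_1)}{2|E[X_1]|} .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P.Simple}]
The virtual schedule is a loss network in which each $k$-set $e$ makes attempts at rate $\beta\lambda_e$, the same for all $e$. It is empty whenever the M/G/$\infty$ queue that accepts all attempts is empty. Hence it is regenerative, with cycles of finite variance.

While at least $k$ servers are idle, launches occur at rate at least $\beta\lambda_e$. The long-run launch rate is at most $n$, so this is the case only a fraction $O(1/\beta)$ of the time. For large $\beta$ the utilization of the servers therefore exceeds $\lambda E[N]$. By symmetry, the utilization equals $\lambda E[N]$ times the long-run average of $u_e$. Thus the increments of $\int(1-u_e)$ over cycles are i.i.d., with negative mean and finite variance. By \eqref{eq:Kingman} and the finite variance of the cycle lengths, the time average of $E[b_e(t)]$ is finite, and \eqref{eq:Lindley} applies.
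\end{proof}

\subsection{The lower bounds}

In both theorems the total arrival rate of pieces is $(1-\eps)n$, so $n/(2k)\le\Lambda\le n$. We write $\tau_j$ and $\sigma_j$ for the arrival and starting times of job $j$. All $o(\cdot)$ and $O(\cdot)$ terms in this subsection refer to $t\to\infty$ for a fixed network.

\begin{lemma}\label{L.Idle}
If $\Wb<\infty$, there is a sequence $t\to\infty$ along which $E[Q(t)]=O(1)$, the expected total waiting time accumulated in $[0,t]$ is at most $(\Wb+o(1))\Lambda t$, and the expected total idle time of the servers in $[0,t]$ is at most $\eps nt+o(t)$.
\end{lemma}

\begin{proof}
The first two statements follow from the definition of $\Wb$. The work remaining at time $t$ belongs to at most $kQ(t)+n$ pieces. The sum of the squared service times of all pieces that have arrived has mean $O(t)$. By the Cauchy--Schwarz inequality, the remaining work has mean $O(\sqrt t)$. The work that has arrived has mean $(1-\eps)nt$, which gives the last statement.
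\end{proof}

\begin{lemma}\label{L.Coincidence}
Fix a semi-clairvoyant policy and condition on all arrival times and types. Let $v_1,\dots,v_k$ be distinct servers and let $I$ be an interval of length $2h\le1$. The probability that pieces of $k$ different jobs end on $v_1,\dots,v_k$ during $I$ is at most $(Ch)^k$.
\end{lemma}

\begin{proof}
Number the jobs in the order in which they start, and reveal the service times of each job when it starts. Fix a server $v$ and condition on everything revealed up to and including some start.

Each later piece on $v$ lasts longer than one time unit with conditional probability $P(\chi>1)>0$. So the expected number of later starts on $v$ in any unit interval is at most $1/P(\chi>1)$. A piece started at time $s\le\max I$ ends in $I$ with conditional probability at most $2hC_0e^{-c_0(\min I-s)}$. Summing over unit intervals, the expected number of later pieces that end on $v$ during $I$ is at most $Ch$.

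Now apply this bound $k$ times, beginning with the job that starts last. The expected number of increasing sequences of $k$ jobs, the $l$th of which has a piece ending on $v_l$ during $I$, is at most $(Ch)^k$. Summing over the $k!$ orderings of the servers completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Main} (Lower bound)]
We may assume that $\Wb\le d^{-k}\eps^{-(k-1)}$. Put
\[
h=8\eps/\alpha,\qquad w=8(\Wb+\eps)/\alpha,\qquad w'=8k(\Wb+1)/\alpha,
\]
so that $h\le w\le w'$. Let $t$ be as in Lemma~\ref{L.Idle}. Consider the jobs with $k$ pieces that arrive in $[0,t]$. Their expected number is $\Lambda_kt$, where $\Lambda_k\ge\alpha n$. We discard four groups of them.
\begin{enumerate}\itemsep0pt
\item Jobs that have not started by time $t$, or that wait more than $w$. Their expected number is at most $\Wb nt/w+o(t)$.
\item Jobs that start by time $t$ on a server that has never been used, or has been idle for more than $h$. Their expected number is at most $\eps nt/h+o(t)$.
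\item Jobs that start by time $t$ on a server whose previous piece waited more than $w'$ or lasted more than $w'$. Each piece precedes at most one job, so their expected number is at most $(k\Wb+1)nt/w'+o(t)$.
\item Jobs $j$ such that another job, listing two of the servers listed by $j$, arrives within time $4w'$ of $\tau_j$. Their expected number is at most $8w'(kd)^2\eta\Lambda_kt$.
\end{enumerate}
If $A\ge k+2$, then $w'd^2\eta\le C\eps$. So for small $\eps$, each group has expected size at most $\Lambda_kt/8+o(t)$.

Let $j$ be a job that is not discarded. On each of its $k$ servers, a piece ended during $[\sigma_j-h,\sigma_j]$. These pieces belong to different jobs, because a job owning two of them would have arrived between $\tau_j-h-2w'$ and $\tau_j+w$. Hence the event of Lemma~\ref{L.Coincidence} occurs for one of the $d^k$ placements of $j$ and one of the intervals
\[
[\tau_j+(l-1)h,\ \tau_j+(l+1)h],\qquad l=0,1,\dots,\lfloor w/h\rfloor .
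\]
Given the arrivals, this has probability at most $(2w/h)d^k(Ch)^k$. Letting $t\to\infty$ shows that this bound is at least $1/2$, that is, $\Wb+\eps\ge cd^{-k}\eps^{-(k-1)}$. The restriction on $d$ gives $d^{-k}\eps^{-(k-1)}\ge1$, so the term $\eps$ can be dropped when $\eps$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Offline}]
We show that an efficient schedule has a short description, which nevertheless determines almost all service times to within $3\eps$. Assume that $\Wb<\infty$ and $F\ge1$, and let $t$ be as in Lemma~\ref{L.Idle}. Let $m_t$ and $p_t$ be the numbers of jobs and of pieces that arrive in $[0,t]$. Almost surely $m_t\sim\Lambda t$ and $p_t\sim\nu\Lambda t$.

Call a schedule on $[0,t]$ {\em good} if $Q(t)\le\sqrt t$, its total idle time is at most $4\eps nt$, and its total waiting time is at most $4(\Wb+\eps)\Lambda t$. By Markov's inequality, the policy produces a good schedule with probability at least $1/2-o(1)$.

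Condition on the arrival times and types. The {\em record} of a schedule consists of:
\begin{enumerate}\itemsep0pt
\item the set of jobs started by time $t$, and their placements;
\item the cell $\lfloor\sigma_j/\eps\rfloor$ of each started job $j$;
\item for each started piece, whether it is the last one started on its server by time $t$, and if not, whether the next one starts in the same cell;
\item for each started piece that is not last, the integer $\lfloor g/\eps\rfloor$, where $g$ is the idle time that follows it.
\end{enumerate}
The number of vectors of $m$ nonnegative integers with sum at most $ym$ is at most $(e(1+y))^m$, where here $e$ is Euler's number. In a good schedule, the nonnegative integers $\lfloor\sigma_j/\eps\rfloor-\lfloor\tau_j/\eps\rfloor$ have sum at most $C(1+\Wb/\eps)m_t$, and the integers in item 4 have sum at most $4nt\le Cm_t$. Items 1 and 3 take at most $(2D)^{m_t}3^{p_t}$ values. So the number of records of good schedules is at most
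\begin{equation}\label{eq:records}
\bigl(CD(1+\Wb/\eps)\bigr)^{m_t} .
\end{equation}

For a piece that is not last, the record determines the cell in which it starts, the cell in which the next piece starts, and the idle time between them to within $\eps$. It therefore confines the service time of the piece to an interval of length $3\eps$. All but at most $\sqrt t+n$ jobs consist only of such pieces. Hence a given record is compatible with the service times with probability at most $F^{m_t}(3\eps)^{p_t-k(\sqrt t+n)}$.

If $CD(1+\Wb/\eps)F(3\eps)^\nu<1$, a union bound over records shows that the probability that a good schedule exists tends to zero. This is a contradiction, and (a) follows.

Under FCFS, the placements determine the order of the pieces on each server. Item 2 can then be replaced by the difference between the cell of each job and the cell of the preceding job on its first server (taken as $0$ if there is none). These differences determine all the cells, by induction in the order of arrival. They telescope along each server, so their sum is at most $nt/\eps\le Cm_t/\eps$. Thus \eqref{eq:records} can be replaced by $(CD/\eps)^{m_t}$, and $\Wb<\infty$ implies $D\eps^{\nu-1}\ge c$. This proves (b).
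\end{proof}

\subsection{The upper bound}

We use the policy of Section~\ref{SS.Policy}, with $\delta$ sufficiently small. The restriction on $d$ gives
\begin{equation}\label{eq:scales}
d\delta\le\delta^{1/(k-1)},\qquad d^k\delta^{k-1}\le\delta^{1/(k-1)},\qquad L+\frac1{d\delta}\le2Z .
\end{equation}
Let $J$ be a large integer. Call a quantity {\em moderate} if its absolute value is at most $\delta^{-B}$, and {\em negligible} if its absolute value is at most $\delta^{-B}(\eta+\delta^{J/k})$, for all small $\delta$. Here $B$ must depend only on $k$, and not on $J$ or $A$. The product of a moderate and a negligible quantity is negligible. Only finitely many such bounds occur below, so we can fix $J$ and $A$, depending only on $k$, such that all of them are at most one.

The numbers $d,T,Z$ are moderate. So are $\phi_p$, $O_e$ and $a_e$, deterministically. Since $z_e(m+2)\le z_e(m)+a_e(m)/Z$, the weights and the speeds are deterministically moderate as well.

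\begin{lemma}\label{L.Reference}
The reference process has the following properties, with constants independent of $\delta$.
\begin{enumerate}\itemsep0pt
\item[(a)] The $j$th factorial moment density of its completion times is at most $C^j$.
\item[(b)] $\Var\bigl(\int_0^L\xi(t)\,dt\bigr)\le CL$.
\item[(c)] Its restrictions to the blocks of one parity, including the ages of the idle periods, are within total variation distance $CMe^{-cL}$ of independent copies.
\end{enumerate}
\end{lemma}

\begin{proof}
The completions form a stationary renewal process. Its interarrival density $g$ is the convolution of $f$ with the exponential density of mean $\delta$, so $g(y)\le2C_0e^{-c_0y}$. The expected number of renewals in any unit interval is bounded by a constant. Hence the renewal density $r=\sum_{j\ge1}g^{*j}$ is bounded, which gives (a).

The starts of busy periods form a renewal process with the same law. Let $\mathcal N$ be their number in $[0,L]$, let $\mu=1+\delta$, and let $U(s)=1+\int_0^sr$. Then
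\[
\Var(\mathcal N)=\mu^{-1}\int_0^L\bigl(2U(s)-2s/\mu-1\bigr)\,ds\le CL,
\]
by Lorden's inequality $U(s)-s/\mu\le\mu^{-2}\int y^2g(y)\,dy$ \cite{Asm}. Also $\mathcal N-\mu^{-1}\int_0^L\xi$ is a compensated counting process evaluated at $L$, so it has variance $E[\mathcal N]\le L$. This gives (b).

For (c) we use Harris' theorem in the form of \cite{HM}. Suppose that a Markov kernel $\mathsf P$ satisfies $\mathsf PV\le V/2+C_1$ for some $V\ge0$, and $\mathsf P(y,\cdot)\ge\gamma\pi_0$ on $\{V\le R\}$, where $R>4C_1$, $\gamma>0$ and $\pi_0$ is a probability measure. Then $\mathsf P^j(y,\cdot)$ is within total variation distance $C(1+V(y))e^{-cj}$ of the stationary law, with $C,c$ depending only on $C_1,R,\gamma$.

Let $\zeta_t$ be the time from $t$ to the next completion, and let $V(y)=e^{c_0y/2}$. Since $r$ is bounded, $E_y[V(\zeta_t)]\le e^{-c_0t/2}V(y)+C_1$ for all $t$. Choose $y_0$ with $V(y_0)>4C_1$.

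The functions $f^{*j}$, $j\ge2$, are uniformly continuous, and $g^{*j}\to f^{*j}$ uniformly as $\delta\to0$. Since $f*f$ is positive on an interval, $\sum_{j\ge2}f^{*j}$ is positive on a half-line. We can therefore fix $t_0$, with $e^{-c_0t_0/2}\le1/2$, such that $r\ge c$ on $[t_0-y_0-1,t_0]$ for all small $\delta$. From any initial state $y\le y_0$, the density of $\zeta_{t_0}$ at $x$ is then at least $c\int_0^1g(x+s)\,ds$. The integral of this function is bounded away from zero. So Harris' theorem applies to the kernel at time $t_0$, uniformly in $\delta$.

In stationarity $E[V(\zeta_0)]\le C$. It follows that the process can be coupled with a stationary copy, independent of its past up to time $0$, so that with probability $1-Ce^{-cL}$ the two have a common completion before time $L$ and agree from then on. Applying this to each gap between blocks of the same parity proves (c).
\end{proof}

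Fix a parity. Under the {\em ideal law}, each server follows the reference process on each block of that parity, independently for different servers and different blocks. For $m$ of that parity, $O_e(m)$, $a_e(m)$ and $z_e(m)$ depend only on these blocks.

\begin{lemma}\label{L.Ideal}
In the virtual schedule, each server follows the reference process. If $S$ is the set of real and fictitious servers of two types, then the trajectories of $S$ on the blocks of one parity are within negligible total variation distance of the ideal law.
\end{lemma}

\begin{proof}
Whatever the past of the whole system, an idle server becomes busy at rate exactly $1/\delta$, for a time with density $f$. The law of a marked point process is determined by its intensity when that intensity is a given function of its own past \cite{Jac}. This proves the first statement.

Call a launch {\em joint} if it takes at least two real servers of $S$. Construct a second process on $S$ as follows. It copies the first, except that it ignores joint launches. Instead, each $v\in S$ has an auxiliary clock, which rings at the rate of the joint launches that take $v$ and then starts a fresh piece on $v$ alone. After the first joint launch or ring, the second process continues independently of the first, as a family of independent reference processes.

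In the second process every idle server is taken at rate $1/\delta$, and no two are taken together. So it consists of independent reference processes. The two processes agree until the first joint launch or ring. The expected number of these events in an epoch is at most $2T|S|^2\eta\sup_{e,t}u_e(t)$, which is negligible. Now apply Lemma~\ref{L.Reference}(c) to each server of $S$, and note that $e^{-cL}$ is smaller than any power of $\delta$.
\end{proof}

In particular, replacing the true law by the ideal law changes the mean of a moderate function of these trajectories by a negligible amount.

We record some identities under the ideal law. Let $v$ be a server of $e$, and let $\mathcal V$ be the $\sigma$-field generated by its trajectory. If $v\in p$ is fresh, the other $k-1$ servers complete the event in $\phi_p$ with probability $q^{k-1}(1-1/k)^{k-1}$. If $v$ is idle but not fresh, they do so with probability $q^{k-1}(k-1)k^{-1}(1-1/k)^{k-2}$, which is the same number. Hence
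\begin{equation}\label{eq:phi}
E[\phi_p(t)\mid\mathcal V]=\xi_v(t)\quad\text{if }v\in p,\qquad E[\phi_p(t)\mid\mathcal V]=1\quad\text{if }v\notin p .
\end{equation}
Since the $k$ factors of $a_e(m)/L$ are independent with mean one, it follows that
\begin{equation}\label{eq:projection}
E[O_e(m)\mid\mathcal V]=L\Bigl(1-\frac1d\Bigr)+\frac1d\int_{\text{block }m}\xi_v(t)\,dt=E[a_e(m)\mid\mathcal V].
\end{equation}
By Lemma~\ref{L.Reference}(b), each of these factors has variance at most $C/(dL)$, so
\begin{equation}\label{eq:moments}
E[O_e(m)]=E[a_e(m)]=L,\qquad\Var(a_e(m))\le CL/d .
\end{equation}

\begin{lemma}\label{L.Overflow}
There is $K=K(k,J)$ such that, under the ideal law, $P(O_e(m)>Z)$ is negligible.
\end{lemma}

\begin{proof}
Let $\ell=\delta L$. The probability that an idle period of a server of $e$ meets the block and is longer than $\ell$ is at most $CdLe^{-L}$, which is negligible. Suppose that this does not happen.

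Pool the completion times of the $kd$ servers of $e$ that lie in the block or within $\ell$ of it. A {\em cluster} is a set of $k$ of these points with diameter at most $\ell$. Let $\Gamma$ be the number of clusters. If $\phi_p(t)>0$, then the starting points of the current idle periods of $p$ form a cluster, and $t$ lies within $\delta$ after its last point. The cluster determines $p$. Therefore
\[
O_e(m)\le\frac{\delta\,\Gamma}{d^kq^k(1-1/k)^{k-1}}\le C_k\,d^{-k}\delta^{-(k-1)}\,\Gamma ,
\]
with $C_k$ depending only on $k$. We take $K=C_k(kJ)^k$, and it remains to bound $P(\Gamma>(kJ)^k)$.

Fewer than $J$ clusters cover at most $kJ$ points, and these points support at most $(kJ)^k$ clusters. So if $\Gamma>(kJ)^k$, there is a sequence of $J$ clusters, each containing a point that is not in the earlier ones.

We bound the expected number of such sequences by integrating factorial moment densities. By Lemma~\ref{L.Reference}(a), the $j$th density of the pooled process is at most $(Cd)^j$. A cluster disjoint from the earlier ones contributes a factor at most $CLd^k\ell^{k-1}$. A cluster that meets them has $j\ge1$ new points, all within $\ell$ of an earlier point, and contributes at most $C(d\ell)^j$, with $C$ now depending on $J$. By \eqref{eq:scales}, the sum of these factors is at most $CL^k\delta^{1/(k-1)}\le\delta^{1/k}$. The expected number of sequences is thus at most $\delta^{J/k}$.
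\end{proof}

\begin{lemma}\label{L.Weights}
Under the ideal law, $E[z_e(m)^2]\le64$. If $Y(m)=E[z_e(m)\mid\mathcal V]$, then $E[(Y(m)-1)^2]$ is negligible.
\end{lemma}

\begin{proof}
We drop the subscript $e$. The weight $z(m)$ depends only on earlier blocks, so it is independent of $O(m)$, also conditionally on $\mathcal V$. By Lemma~\ref{L.Overflow}, $E[(O(m)-Z)^+]$ is negligible, and so $E[\min\{O(m),Z\}]\ge L/2$. Hence
\[
\bigl\|(1-O(m)/Z)^+\bigr\|_2\le\bigl(1-L/(2Z)\bigr)^{1/2}\le1-L/(4Z).
\]
Also $\|a(m)\|_2\le2L$ by \eqref{eq:moments}. Then \eqref{eq:account} gives $\|z(m+2)\|_2\le(1-L/(4Z))\|z(m)\|_2+2L/Z$, and $\|z(m)\|_2\le8$ by induction.

Next take conditional expectations in \eqref{eq:account}. Using \eqref{eq:projection} and the identity $(1-y)^++y=1+(y-1)^+$, we get
\[
Y(m+2)-1=(Y(m)-1)\,E\bigl[(1-O(m)/Z)^+\mid\mathcal V\bigr]+E\bigl[(O(m)/Z-1)^+\mid\mathcal V\bigr].
\]
Thus $Y(m)-1$ is nonnegative and is at most the sum of the last terms over the earlier blocks. This sum is moderate and has negligible mean, so its second moment is negligible.
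\end{proof}

The next lemma says that the nominal speeds are almost never switched off.

\begin{lemma}\label{L.Demand}
For every real server $v$ and every $t$, the probability $P(H_v(t)>1/\delta)$ is negligible.
\end{lemma}

\begin{proof}
Let $t$ be in block $m$, and put $G_e=z_e(m)d^{-(k-1)}\sum_{p\ni v}\phi_p(t)$ and $\xi=\xi_v(t)$. Then
\[
H_v(t)=(1+\delta)(\rho_v\xi+\Theta),\qquad\Theta=\sum_{e\ni v}\frac{\lambda_e}d(G_e-\xi).
\]
Since $(1+\delta)\rho_v\xi\le(1+\delta)^2(1-4\delta)/\delta\le1/\delta-2$, the event $H_v(t)>1/\delta$ implies $\Theta\ge1$. It suffices to show that $E[\Theta^2]$ is negligible.

Expand the square as a sum over pairs $(e,e')$, with weights $\lambda_e\lambda_{e'}/d^2$ of total at most one. The pairs with $e=e'$, or with a common server other than $v$, have total weight at most $(k+1)\eta$. Their terms are moderate, so their contribution is negligible.

For any other pair we pass to the ideal law by Lemma~\ref{L.Ideal}. Given $\mathcal V$, the variables $G_e$ and $G_{e'}$ are then independent. By \eqref{eq:phi}, each has conditional mean $Y(m)\xi$. Hence
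\[
E[(G_e-\xi)(G_{e'}-\xi)]=E[(Y(m)-1)^2\xi^2],
\]
which is negligible by Lemma~\ref{L.Weights}.
\end{proof}

We can now bound how far a pointer falls behind within one epoch, keeping a spare drift of $\delta/2$. Fix a type $e$ and let
\[
\Delta(t)=\sup_{0\le s\le t}\int_s^t\bigl(1+\delta/2-u_e(y)\bigr)\,dy,\qquad0\le t\le T .
\]

\begin{prop}\label{P.Epoch}
For all $t\le T$, we have $E[\Delta(t)]\le CZ$ and $E[\Delta(t)^2]\le C(Z^2+T/d)$.
\end{prop}

\begin{proof}
Let $\tilde u_e=\sum_p\tilde u_{e,p}$ and $\mathcal L=\int_0^T(\tilde u_e-u_e)$. The variable $\mathcal L$ is moderate, and it has negligible mean by Lemma~\ref{L.Demand}. So its first two moments are negligible.

The integral of $\tilde u_e$ over block $m$ is $(1+\delta)z(m)O(m)$. By \eqref{eq:account},
\[
z(m)O(m)\ge z(m)\min\{O(m),Z\}=a(m)+Zz(m)-Zz(m+2).
\]
Let $m_1=\lfloor t/L\rfloor$, and sum this inequality over the blocks contained in $[s,t]$. The terms in $z$ telescope, and the weights are nonnegative. At most $2L$ of the interval $[s,t]$ lies outside these blocks. We obtain
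\begin{equation}\label{eq:Delta}
\Delta(t)\le4L+\mathcal L+2Z\bigl(z(m_1)+z(m_1+1)\bigr)+S_0+S_1,
\end{equation}
where
\[
S_i=\max_{0\le m_0\le m_1}\ \sum_{\substack{m_0\le m<m_1\\ m\equiv i\ (\mathrm{mod}\ 2)}}\bigl((1+\delta/2)L-(1+\delta)a(m)\bigr).
\]
Each of $z(m_1)$, $z(m_1+1)$, $S_0$ and $S_1$ is a moderate function of the blocks of one parity, so we may compute its moments under the ideal law. The weights are bounded in $L^2$ by Lemma~\ref{L.Weights}. By \eqref{eq:moments}, $S_i$ is the maximum of a random walk with at most $M$ steps, of mean $-\delta L/2$ and variance at most $CL/d$. Inequality \eqref{eq:Kingman} gives $E[S_i]\le C/(d\delta)$. Doob's inequality, applied to the centered walk, gives $E[S_i^2]\le CT/d$. The proposition follows from \eqref{eq:Delta} and \eqref{eq:scales}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Main} (Upper bound)]
Let the $i$th epoch be $[(i-1)T,iT)$, and let $\Delta_i$ be the function $\Delta$ for that epoch. Let $R_i$ be the longest residual virtual service time among the real servers of $e$ at the end of that epoch. By Lemma~\ref{L.Ideal}, it is a maximum of at most $kd$ variables with a uniform exponential tail, so $E[R_i^2]\le C\log^2(kd)\le CL$. The variables $X_i=\Delta_i(T)+2R_i$ are i.i.d., and Proposition~\ref{P.Epoch} gives
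\begin{equation}\label{eq:X}
E[X_i]\le CZ,\qquad E[X_i^2]\le C(Z^2+T/d).
\end{equation}

Type $e$ is frozen on the union of the intervals $[iT,iT+R_i)$. Fix $t$ with $jT\le t<(j+1)T$, and consider the supremum that defines $b_e(t)$ in \eqref{eq:Lindley}. If $iT<s<iT+R_i$, then moving $s$ back to $iT$ increases the integral. So we may assume that every frozen interval meeting $[s,t]$ begins in $[s,t]$. Suppose that $l$ epochs end in $[s,t]$. Then $t-s\ge(l-1)T$, and the frozen part of $[s,t]$ has length at most $R_{j-l+1}+\dots+R_j$.

In each epoch, the unfrozen part of $[s,t]$ is an interval that ends at $t$ or at the end of the epoch. The integral of $1+\delta/2-\hat u_e$ over it is at most $\Delta_{j+1}(t-jT)$ or $\Delta_i(T)$, respectively. On the frozen part this integrand is at most $2$. Hence
\[
\int_s^t(1-\hat u_e)\le\Delta_{j+1}(t-jT)+\sum_{i=j-l+1}^jX_i-\frac\delta2(l-1)^+T .
\]
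With $X_0=0$ and empty sums equal to zero, it follows that
\[
b_e(t)\le\Delta_{j+1}(t-jT)+X_j+\max_{l\ge1}\sum_{i=j-l+1}^{j-1}\Bigl(X_i-\frac{\delta T}2\Bigr),
\]
where $l\le j$, and the last term is absent if $j=0$.

We have $Z/(\delta T)\le K\delta/L$, so $E[X_i]\le\delta T/4$ for small $\delta$. By Proposition~\ref{P.Epoch}, \eqref{eq:Kingman}, \eqref{eq:X} and \eqref{eq:scales},
\[
E[b_e(t)]\le CZ+C\,\frac{Z^2+T/d}{\delta T}\le C\Bigl(Z+\frac1{d\delta}\Bigr)\le CZ .
\]
Since $Z=4^{k-1}Kd^{-k}\eps^{-(k-1)}$, formula \eqref{eq:Lindley} completes the proof.
\end{proof}

\begin{thebibliography}{99}\itemsep0pt

\bibitem{AW} T.~Ameen and W.~Wang. Approaching optimal scaling of queue size for an input-queued switch. arXiv:2610.37521, 2026.

\bibitem{Asm} S.~Asmussen. {\em Applied Probability and Queues}, second edition. Springer, 2003.

\bibitem{BF} F.~Baccelli and S.~Foss. Poisson hail on a hot ground. {\em J. Appl. Probab.} 48A, 2011.

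\bibitem{BB} P.~Bennett and T.~Bohman. A natural barrier in random greedy hypergraph matching. {\em Combin. Probab. Comput.} 28, 2019.

\bibitem{BoF} T.~Bonald and M.~Feuillet. On the stability of flow-aware CSMA. {\em Performance Evaluation} 67, 2010.

\bibitem{CGB} Z.~Chen, I.~Grosof and B.~Berg. Improving multiresource job scheduling with Markovian service rate policies. {\em Proc. ACM Meas. Anal. Comput. Syst.} 9, 2025.

\bibitem{Green} L.~Green. A queueing system in which customers require a random number of servers. {\em Oper. Res.} 28, 1980.

\bibitem{GVM} I.~Gurvich and J.~A. Van Mieghem. Collaboration and multitasking in networks: prioritization and achievable capacity. {\em Management Sci.} 64, 2018.

\bibitem{HM} M.~Hairer and J.~C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In {\em Seminar on Stochastic Analysis, Random Fields and Applications VI}. Birkh\"auser, 2011.

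\bibitem{HW} Y.~Hong and W.~Wang. Sharp waiting-time bounds for multiserver jobs. arXiv:2109.05343, 2021.

\bibitem{Jac} J.~Jacod. Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales. {\em Z. Wahrsch. Verw. Gebiete} 31, 1975.

\bibitem{KKS} F.~I. Karpelevich, M.~Ya. Kelbert and Yu.~M. Suhov. Higher-order Lindley equations. {\em Stochastic Process. Appl.} 53, 1994.

\bibitem{Kee} P.~Keevash. The terminal leave in random greedy hypergraph matching. arXiv:2610.20414, 2026.

\bibitem{MS} S.~T. Maguluri and R.~Srikant. Heavy traffic queue length behavior in a switch under the MaxWeight algorithm. {\em Stochastic Systems} 6, 2016.

\bibitem{MR} M.~Molloy and B.~Reed. {\em Graph Colouring and the Probabilistic Method}. Springer, 2002.

\bibitem{OR} M.~Olvera-Cravioto and O.~Ruiz-Lacedelli. Parallel queues with synchronization. arXiv:1501.00186, 2015.

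\bibitem{PS} N.~Pippenger and J.~Spencer. Asymptotic behavior of the chromatic index for hypergraphs. {\em J. Combin. Theory Ser. A} 51, 1989.

\bibitem{PG} K.~Psychas and J.~Ghaderi. Randomized algorithms for scheduling multi-resource jobs in the cloud. {\em IEEE/ACM Trans. Networking} 26, 2018.

\bibitem{STT} D.~Shah, D.~N.~C. Tse and J.~N. Tsitsiklis. Hardness of low delay network scheduling. {\em IEEE Trans. Inform. Theory} 57, 2011.

\bibitem{STZ} D.~Shah, J.~N. Tsitsiklis and Y.~Zhong. Optimal scaling of average queue sizes in an input-queued switch: an open problem. {\em Queueing Systems} 68, 2011.

\bibitem{SWZ} D.~Shah, N.~S. Walton and Y.~Zhong. Optimal queue-size scaling in switched networks. {\em Ann. Appl. Probab.} 24, 2014.

\bibitem{WF} B.~Walker and M.~Fidler. Performance and stability of barrier mode parallel systems with heterogeneous and redundant jobs. arXiv:2512.14445, 2025.

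\bibitem{Whitt} W.~Whitt. Blocking when service is required from several facilities simultaneously. {\em AT\&T Tech. J.} 64, 1985.

\bibitem{XSRG} R.~Xie, Z.~Scully, R.~Righter and I.~Grosof. Optimal scheduling in generalized switch in heavy traffic. arXiv:2609.17735, 2026.

\end{thebibliography}

\end{document}
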